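\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[On pseudoconvexity and vanishing of Dolbeault cohomology]{On pseudoconvexity and compact subvarieties for domains with vanishing Dolbeault cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of the higher cohomology of the structure sheaf forces a domain in an arbitrary complex manifold to be locally pseudoconvex exactly when the dimension is at most two. In higher dimensions there are counterexamples in projective manifolds. Even the Dolbeault cohomology of a point implies neither local pseudoconvexity nor the absence of compact curves.
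\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we decide whether the vanishing of Dolbeault cohomology detects pseudoconvexity when the ambient manifold is not Stein. All manifolds are Hausdorff and second countable.

An open subset $D$ of $\C^n$, or of a Stein manifold, is Stein if $H^q(D,\OO)=0$ for $q>0$, by \cite{Ser53, Lau66}. See \cite{FLS} for related criteria in terms of $L^2$ cohomology. The proofs use global holomorphic functions. In a general manifold, $D$ may have no such functions and need not be Stein. However, local pseudoconvexity is a condition near the boundary alone, and one can ask whether it still follows. We find that this depends on the dimension.

For surfaces the answer is positive, with no assumption on the boundary. When $X$ is Stein and the cohomology group is zero, the following theorem is known by \cite{Ser53, Lau66}.

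\begin{thm}\label{surface}
Let $D$ be an open subset of a complex surface $X$. If $H^1(D,\OO)$ is finite-dimensional, then $D$ is locally pseudoconvex.
\end{thm}

In higher dimensions, the cohomology of a domain with nondegenerate Levi form was studied in \cite{AN66}, where negative eigenvalues produce infinitely many classes. The next theorem shows that this can fail completely if the Levi form has a kernel.

\begin{thm}\label{projective}
For every $n\geq3$, there exist a projective manifold $X$ of dimension $n$ and a domain $D\subset X$ with smooth real analytic boundary such that $H^q(D,\OO)=0$ for $q>0$ and $D$ is not locally pseudoconvex.
\end{thm}

It is natural to strengthen the hypothesis to $H^{p,q}(D):=H^q(D,\Omega^p)=0$ for all $p\geq0$ and $q>0$. This condition was introduced by Serre \cite{Ser53}, who asked whether it characterizes Stein manifolds. It is studied in \cite{Pet90}, and in the algebraic category in \cite{MK93, Zha05}. In Section \ref{apps}, we show that it does not even imply local pseudoconvexity.

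\begin{thm}\label{hodge}
There exist a complex manifold $X$ of dimension $12$ and a domain $D\subset X$ with smooth boundary such that
\begin{equation}\label{point}
H^{0,0}(D)=\C\quad\text{and}\quad H^{p,q}(D)=0\ \text{ for }(p,q)\neq(0,0),
\end{equation}
and $D$ is not locally pseudoconvex.
\end{thm}

The other basic obstruction to being Stein is a compact curve. On a K\"ahler manifold it is excluded by $H^{1,1}=0$. For algebraic threefolds with vanishing higher Hodge cohomology and a nonconstant regular function, it is excluded in \cite{Zha05}. In general it can occur.

\begin{thm}\label{tori}
Let $E=\C/\Z[i]$. There exists a connected complex manifold $D$ of dimension $25$ satisfying \eqref{point} such that every point of $D$ lies on a compact submanifold isomorphic to $E^3$.
\end{thm}

Our examples are built from tubes in Cousin groups. The cohomology of these groups and of convex tubes in them is computed under Diophantine conditions in \cite{Vog82, OtT}, and we use the fact that convexity is not needed. The groups attached to number fields come from \cite{OT05, BO}. For Theorems \ref{hodge} and \ref{tori}, we form flat bundles with arithmetic monodromy, as is done for a different purpose in \cite{CL85}. The base is obtained by attaching cells in the spirit of Quillen's plus construction, with the help of Eilenberg's swindle, and the complex structure comes from the theorem of Gromov and Phillips.

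We do not decide whether Theorem \ref{hodge} holds in dimensions $3$ to $11$, or with $X$ K\"ahler.

\section{Preliminaries}

An open subset $D$ of a complex manifold is \emph{locally pseudoconvex} if every boundary point has a coordinate ball whose intersection with $D$ is Stein.

First, we define the groups that we use.

\begin{defi}
Let $Z$ be a finite-dimensional complex vector space and $\Lambda$ a lattice in the real vector space $Z\oplus\R^r$. The group $G=(Z\oplus\C^r)/\Lambda$ is \emph{Diophantine} if there are $c,C>0$ such that $\|\ell|_Z\|\geq c\|\ell\|^{-C}$ for every nonzero real linear form $\ell$ on $Z\oplus\R^r$ with $\ell(\Lambda)\subset\Z$.
\end{defi}

We write $(z,s)$ for coordinates on $Z\oplus\C^r$. The homomorphism $\mu=\im s\colon G\to\R^r$ has kernel the compact torus $G_c=(Z\oplus\R^r)/\Lambda$, and $G=G_c\times\R^r$ as a real Lie group. Products of Diophantine groups are Diophantine.

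\begin{exa}\label{field}
Let $F=\Q(i)$ or $F=\Q(\sqrt[3]2)$, let $\sigma,\bar\sigma$ be its nonreal embeddings, and let $\Lambda=\OO_F^m$. The embeddings $\tau\neq\bar\sigma$ map $\Lambda$ into $V=\bigoplus_{\tau\neq\bar\sigma}\C^m$. We put $G(F,m)=V/\Lambda$ and let $Z$ be the summand of $\sigma$.

In the first case, $G(F,m)=E^m$ and $r=0$. In the second case, $\dim G(F,m)=2m$ and $r=m$. Every integral form is $\lambda\mapsto\operatorname{Tr}\sum\xi_j\lambda_j$ with the $\xi_j$ in the inverse different. The norms of nonzero elements of this fractional ideal are bounded away from zero, so $\|\ell|_Z\|^2\|\ell\|\geq c$. Thus $G(F,m)$ is Diophantine in both cases.
\end{exa}

The next lemma is a version with parameters of \cite[Theorem 3.1]{OtT}.

\begin{lemma}\label{tube}
Let $G$ be Diophantine, $P$ a Stein manifold and $\Phi\colon\R^r\times P\to\R^r\times P$ a local diffeomorphism over $P$. Let $G_\Phi$ be the fiber product of $\Phi$ and $\mu\times\mathrm{id}_P$, with the complex structure induced from $G\times P$. Then the forms $f\,d\bar z_I$ with $f\in\OO(P)$ give an isomorphism
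$$\textstyle\bigwedge^q\bar Z^*\otimes\OO(P)\cong H^q(G_\Phi,\OO).$$
\end{lemma}

\begin{proof}
We have $G_\Phi=G_c\times\R^r\times P$ as a real manifold. We expand a smooth $(0,q)$-form in a Fourier series $\sum e^{2\pi i\ell}\alpha_\ell$ along $G_c$, where the $\alpha_\ell$ are $G_c$-invariant. Then
$$\db(e^{2\pi i\ell}\alpha_\ell)=e^{2\pi i\ell}(\beta_\ell\wedge\alpha_\ell+\db'_\ell\alpha_\ell),\qquad\beta_\ell=2\pi i\,\db(\ell|_Z),$$
where $\db'_\ell$ involves only the directions of $s$ and $P$. For $\ell\neq0$, let $\iota_\ell$ be the contraction with the constant $(0,1)$-vector along $Z$ of least norm on which $\beta_\ell$ equals $1$. It anticommutes with $\db'_\ell$, so it is a contracting homotopy on the $\ell$-th Fourier component. Its norm grows at most polynomially in $\ell$, so the sum of these homotopies preserves smooth forms. Thus the invariant forms compute the cohomology.

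The complex of invariant forms is the tensor product of $\bigwedge\bar Z^*$ with a complex whose differential is $\frac i2\sum d\bar s_j\wedge\partial/\partial\mu_j+\db_P$ in the local coordinates given by $\Phi$. By the lemmas of Poincar\'e and Dolbeault, the latter consists of the sections of a fine resolution of the inverse image sheaf $\mathrm{pr}^{-1}\OO_P$ on $\R^r\times P$. By homotopy invariance \cite[Section 2.7]{KS90}, its cohomology is $H^*(P,\OO_P)=\OO(P)$.
\end{proof}

Next, we fix our conventions on $2$-complexes. Let $\mathbb F$ be the free group on a countable set $\mathcal X$, with a surjection to a group $\Gamma$. A \emph{relator} is an element of the kernel. A countable family of relators $(r_i)_{i\in I}$ defines a connected $2$-complex $B$ with a surjection $\pi_1(B)\to\Gamma$. For a $\Q\Gamma$-module $M$, the cohomology $H^*(B,M)$ is that of
$$M\to Z^1(\mathbb F,M)=M^{\mathcal X}\to M^I,$$
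where the last map sends a crossed homomorphism $c$ to $(c(r_i))_i$. For relators $r,r'$ and $g\in\mathbb F$, we have $c(rr')=c(r)+c(r')$ and $c(grg^{-1})=gc(r)$. Hence, for finitely many relators $r_j$ and $\lambda_j\in\Q\Gamma$, a positive multiple of $c\mapsto\sum\lambda_jc(r_j)$ is the evaluation at a relator. The multiple does not affect the cohomology, and we denote this relator by $\sum\lambda_jr_j$.

\begin{lemma}\label{thick}
Let $\xi$ be a real vector bundle of rank $m\geq4$ on such a complex $B$. There is a noncompact $4$-manifold $\mathcal B$ without boundary, homotopy equivalent to $B$, such that $T\mathcal B\oplus\R^{m-4}\cong\xi$.
\end{lemma}

\begin{proof}
We enumerate the cells so that every relator comes after the generators that it involves. Starting from a $4$-ball, we attach one handle and one outer collar for each cell, and extend the bundle isomorphism at each step.

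For a $1$-handle, it extends for one of the two choices of orientation of the attaching map. For a $2$-handle, the fundamental group of the boundary surjects onto that of the handlebody, since the handles have index at most $2$. So the attaching loop is homotopic to an embedded circle in the boundary. This circle preserves the orientation because $\xi$ extends over the $2$-cell. Since $\pi_1\mathrm{SO}(2)\to\pi_1\mathrm{SO}(m)$ is surjective, the isomorphism extends for a suitable framing. We let $\mathcal B$ be the union of these handlebodies.
\end{proof}

We will need the following two known results. The first is due to Gromov and Phillips \cite{Gro69, Phi70}. The second is a special case of Margulis' vanishing theorem for irreducible lattices of higher rank \cite[Chapter IX]{Mar91}.

\begin{prop}\label{GP}
Let $\mathcal B$ be a connected noncompact manifold and $g$ a continuous map from $\mathcal B$ to a foliated manifold with normal bundle $\nu$. If there is a surjective bundle map $T\mathcal B\to g^*\nu$, then $g$ is homotopic to a smooth map transverse to the foliation.
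\end{prop}

\begin{prop}\label{Margulis}
For a number field $F$ and $m\geq3$, we have $H^1(\SL_m(\OO_F),M)=0$ for every finite-dimensional complex representation $M$.
\end{prop}

\section{Pseudoconvexity and vanishing results}

We begin with the two theorems on the structure sheaf.

\begin{proof}[Proof of Theorem \ref{surface}]
Assume that the intersection of $D$ with a coordinate ball is not Stein. Then it violates the Hartogs continuity principle \cite{DG60}. That is, there are coordinates $(z_1,z_2)$ near a closed bidisc $\bar\Delta^2\subset X$ such that $D$ contains $\partial\Delta\times\bar\Delta$ and $\bar\Delta\times\{0\}$ but not $\bar\Delta^2$. Hence there are distinct $c_j\to c$ and $a\in\Delta$ such that $\Delta_j:=\bar\Delta\times\{c_j\}\subset D$ and $(a,c)\notin D$. We replace $D$ by the component containing $\partial\Delta\times\bar\Delta$, which is noncompact.

The exact $(0,1)$-forms on $D$ form a Fr\'echet space since $H^1(D,\OO)$ is finite-dimensional. On this space the functionals
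$$\lambda_j(\db f)=\int_{\Delta_j}\db f\wedge dz_1=\int_{\partial\Delta_j}f\,dz_1$$
are pointwise bounded. By the theorems of Banach--Steinhaus and Hahn--Banach, they are represented by $(2,1)$-currents $w_j$ supported in one compact set $C\subset D$. We enlarge $C$ so that it contains $\partial\Delta\times\bar\Delta$ and no component of $D\setminus C$ is relatively compact in $D$. After discarding finitely many $j$, we have $(a,c_j)\notin C$.

The currents $[\Delta_j]\wedge dz_1-w_j$ are $\db$-closed and have compact support. Since $H^2(D,\OO)=0$ by \cite{Mal57}, Serre duality \cite{Ser55} shows that $H^1_c(D,\Omega^2)$ is finite-dimensional. Thus a nontrivial finite linear combination of these currents equals $\db v$, where $v$ is a $(2,0)$-current with compact support. It is holomorphic outside $C$ and finitely many $\Delta_j$. Removing these curves does not disconnect any component of $D\setminus C$, so $v=0$ there. On the other hand, if $\Delta_j$ occurs in the combination, then near $(a,c_j)$ the current $v$ is a meromorphic form with a nonzero pole along $\Delta_j$. This is a contradiction.
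\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
Let $r=n-1$. We choose $\alpha\in\R^r$ with algebraic coordinates such that $1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\Q$. Let $\Lambda\subset\C\oplus\R^r$ be generated by $\{0\}\times\Z^r$, $(1,\alpha)$ and $(i,0)$. The integral forms are
$$\ell(z,s)=(k_1-k\cdot\alpha)\operatorname{Re}z+k_2\im z+k\cdot s,\qquad k_1,k_2\in\Z,\ k\in\Z^r.$$
By Liouville's inequality, $G=(\C\oplus\C^r)/\Lambda$ is Diophantine. It is the fiber product over $E=\C/\Z[i]$ of $r$ line bundles $\eta_j$ with their zero sections removed. Hence it is open in the fiber product $\bar G$ of the ruled surfaces $\mathbf P(\OO\oplus\eta_j)$, which is projective. The involution $-1$ extends to $\bar G$ and exchanges the two boundary sections of each factor. Its fixed points are therefore the $2$-torsion points of $G$, which lie in $G_c$. Let $X\to\bar G/{\pm1}$ be the resolution obtained by blowing them up.

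Since $r\geq2$, there is an even positive real analytic function $h$ on the unit sphere such that $\omega=\{ty:|y|=1,\ 0\leq t<h(y)\}\subset\R^r$ is not convex. Let $D\subset X$ be the preimage of $\mu^{-1}(\omega)/{\pm1}$. Its boundary is smooth and real analytic. Near the boundary, $D$ is locally the product of $\C$ with the tube over $\omega$. So it is not locally pseudoconvex over a point of $\partial\omega$ with a negative principal curvature.

Quotient singularities are rational and $\omega$ is diffeomorphic to $\R^r$. By Lemma \ref{tube} with $P$ a point, we have
$$H^q(D,\OO)=H^q(\mu^{-1}(\omega),\OO)^{\pm1}=\big(\textstyle\bigwedge^q\C\,d\bar z\big)^{\pm1},$$
which is zero for $q>0$.
\end{proof}

In this example the class of $dz\wedge d\bar z$ survives on the quotient. To remove such classes we need infinite monodromy. The following theorem realizes a given monodromy by a domain.

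\begin{thm}\label{realize}
Let $G$ be Diophantine with $r\geq2$, let $T=\C^k/\Z^k$ and $A=G\times T$. Let $\mathcal B$ be a connected noncompact manifold of dimension $r-1$. Assume that $\pi=\pi_1(\mathcal B)$ acts on $A$ by compositions of translations and holomorphic group automorphisms preserving $G$. Let $\xi$ be the flat bundle defined by the linear part of this action on $G/G_c=\R^r$, and assume that $T\mathcal B\oplus\R\cong\xi$. Then there is a domain $D$ with smooth boundary in a complex manifold $X$ of dimension $\dim A$ such that:
\begin{enumerate}
\item[$\mathrm{(i)}$] For each $p$, there is a spectral sequence $H^a(\mathcal B,H^{p,b}(A))\Rightarrow H^{p,a+b}(D)$.
\item[$\mathrm{(ii)}$] $D$ is not locally pseudoconvex.
\item[$\mathrm{(iii)}$] Every compact complex subgroup of $G$ embeds in $D$ through any given point.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tilde{\mathcal B}$ be the universal cover and $S^{r-1}$ the space of rays in $\R^r$. The bundle $(\tilde{\mathcal B}\times S^{r-1})/\pi$ has a horizontal foliation. The summand $\R$ of $\xi$ gives a section of this bundle, along which the normal bundle of the foliation is $T\mathcal B$. We apply Proposition \ref{GP} and lift the homotopy to obtain an equivariant local diffeomorphism $\tilde{\mathcal B}\to S^{r-1}$. By a partition of unity, it lifts to an equivariant smooth map $f\colon\tilde{\mathcal B}\to\R^r\setminus0$. We have $\det(df,f)\neq0$.

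For $w\in T$, we put $y=\im w\in\R^k$. The action on $A$ induces, through $(\mu,y)$, an affine action on $\R^r\times\R^k$ which covers an action on $\R^k$. Affine bundles have smooth sections, so there is a smooth equivariant map
$$\tilde{\mathcal B}\times\R^k\to\R^r\times\R^k,\qquad(b,y)\mapsto(a(b,y),y).$$
We define $\varphi(b,y,t)=a(b,y)+tf(b)$ for $t\in\R$. Its Jacobian with respect to $(b,t)$ is a polynomial in $t$ of degree $r-1$ with leading coefficient $\det(df,f)$. Hence it is nonzero for $t>t_0(b,y)-1$, where $t_0$ is a suitable smooth $\pi$-invariant function. After replacing $a$ by $a+t_0f$, we can assume that $t_0=0$. We define
$$\tilde X=\{(b,t,g,w)\in\tilde{\mathcal B}\times(-1,\infty)\times G\times T:\mu(g)=\varphi(b,\im w,t)\}.$$
The projection $\tilde X\to A$ is an equivariant local diffeomorphism, so it defines an invariant complex structure. The action of $\pi$ is free and proper, and we put $X=\tilde X/\pi$. For a smooth invariant function $\chi(b,y)$ with $|\chi|<1$, we put $D=\{t>\chi\}$. It is connected and has smooth boundary.

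Let $O\subset\mathcal B$ be a coordinate ball, lifted to $\tilde{\mathcal B}$. The set $\{(b,t,w):b\in O,\ t>\chi\}$ is diffeomorphic to $\R^r\times T$ over $T$. So the part $D_O$ of $D$ over $O$ has the form $G_\Phi$ of Lemma \ref{tube}, with $P=T$. Since $\Omega^p_A$ is trivial, the lemma shows that $H^{p,q}(A)\to H^{p,q}(D_O)$ is an isomorphism. Thus the higher direct images of $\Omega^p_D$ on $\mathcal B$ are the local systems with fibers $H^{p,q}(A)$, and (i) is the Leray spectral sequence.

For (ii), we choose $\chi$. Near a point with $t=0$, the map $(\varphi,y)$ is a diffeomorphism onto an open subset of $\R^{r+k}$. We take a Euclidean ball tangent to the image of $\{t=0\}$ at this point, on the side $t<0$. Near the point its boundary is a graph $t=\chi(b,y)$, and we extend $\chi$ by a cutoff. Then $D$ is locally the product of $Z$ with the tube over the exterior of a ball, which is not pseudoconvex.

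Finally, a compact complex subgroup of $G$ lies in $G_c$. It acts freely and holomorphically on $D_O$ by translating $g$. This proves (iii).
\end{proof}

Next, we construct the monodromy. For the rest of this section, $G=G(F,m)=V/\Lambda$ is one of the groups of Example \ref{field} with $m\geq3$. We put $K=\Z^2$, $T=\C^2/K\cong(\C^*)^2$ and $A=G\times T$. The group
$$S=S_1\times S_2,\qquad S_1=\{g\in\GL_m(\OO_F):\det g=\pm1\},\quad S_2=\GL_2(\Z)$$
acts on $A$. So does $N=\Hom(K,\Lambda)$, by $(v,w)\mapsto(v+\nu w,w)$, where $\nu\in N$ is extended to a linear map $\C^2\to V$. Let $U_0=(\Q_{>0})^2\subset T$ act by translations, and let $\Gamma$ be the countable group generated by $S$, $N$ and $U_0$. Then $\Gamma=U\rtimes(N\rtimes S)$, where $U$ is the group of translations generated by the conjugates of $U_0$.

Let $W=H^1(A,\Q)=(\Lambda\oplus K)^*_\Q$, and let $W'\subset W_\C$ be the space of invariant holomorphic $1$-forms. The natural map $W_\C\to H^1(A,\OO)$ identifies $W_\C/W'$ with $\bar Z^*$. By Lemma \ref{tube}, we have an isomorphism of $\Gamma$-modules
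\begin{equation}\label{HA}
H^{p,q}(A)=M^{p,q}\otimes\OO(T),\qquad M^{p,q}:=\textstyle\bigwedge^pW'\otimes\bigwedge^q(W_\C/W').
\end{equation}

\begin{thm}\label{acyclic}
There is a countable connected $2$-complex $B$ with a surjection $\pi_1(B)\to\Gamma$ which has the following property. For every complex manifold $P$ with the trivial action, $H^a(B,M^{p,q}\otimes\OO(T\times P))$ equals $\OO(P)$ if $a=p=q=0$, and is zero otherwise.
\end{thm}

We need three lemmas. The first two deal with the finite-dimensional modules $M^{p,q}$. Let $R$ and $R_S$ be the images of $\Q\Gamma$ and $\Q S$ in $\operatorname{End}(\bigwedge W)$. The $M^{p,q}$ are subquotients of $\bigwedge W_\C$, so they are $R$-modules. The algebra $R_S$ is semisimple because $W$ is a semisimple $S$-module. The group $U$ maps to $1\in R$. The group $N$ acts unipotently, and the logarithm gives an $S$-equivariant action of the abelian Lie algebra $\n=N\otimes\Q$ on each $R$-module $M$. We consider the following part of the Chevalley--Eilenberg complex:
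$$C(M):\quad M^S\xrightarrow{d}\Hom_S(\n,M)\xrightarrow{d}\Hom_S(\textstyle\bigwedge^2\n,M).$$

\begin{lemma}\label{koszul}
The cohomology of $C(M^{p,q})$ is $\C$ in degree $0$ if $p=q=0$. All its other cohomology groups, including the cokernel in degree $2$, are zero.
\end{lemma}

\begin{proof}
As an $S$-module, $M=\bigoplus M^{p,q}$ is $\bigwedge\Lambda_\C^*\otimes\bigwedge K_\C^*$, and $\n_\C^*=K_\C\otimes\Lambda_\C^*$. The $S_2$-module $\bigwedge K_\C^*$ is $\C\oplus K_\C^*\oplus\det$, and
$$\textstyle\bigwedge^2\n_\C^*=(\det\otimes\Sym^2\Lambda_\C^*)\oplus(\Sym^2K_\C\otimes\bigwedge^2\Lambda_\C^*).$$
The modules $K_\C$ and $\Sym^2K_\C$ are irreducible. Hence the $S_2$-invariants in $\bigwedge^j\n^*\otimes M$ are $\bigwedge\Lambda_\C^*\otimes\Sym^j\Lambda_\C^*$ for $j=0,1,2$. Here the copy $\hat\theta\in\Sym^1\Lambda_\C^*$ of $\theta\in\Lambda^*_\C$ is the cochain $\nu\mapsto-\theta\circ\nu\in K_\C^*$.

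We decompose $\Lambda_\C^*=\bigoplus_\tau L_\tau$ according to the embeddings of $F$, so that $\bar Z^*=L_{\bar\sigma}$. The action of $\n$ on $K^*_\C$ and on $W_\C/W'$ is zero. So $d$ is the derivation with $d\hat\theta=0$, with $d\theta=\hat\theta$ on $L_\tau$ for $\tau\neq\bar\sigma$, and with $d\theta=0$ on $L_{\bar\sigma}$.

The group $\SL_m(\OO_F)$ is Zariski dense in $\prod_\tau\SL(L_\tau)$. The $\SL(L_\tau)$-invariants in $\bigwedge L_\tau\otimes\Sym L_\tau$ have a basis
$$1,\qquad a_\tau\in\textstyle\bigwedge^mL_\tau,\qquad b_\tau\in\bigwedge^{m-1}L_\tau\otimes\Sym^1L_\tau.$$
The complex $C_\tau=\langle a_\tau,b_\tau\rangle$ is acyclic for $\tau\neq\bar\sigma$, and an element of $S_1$ of determinant $-1$ acts on every $C_\tau$ by $-1$. Since $F$ has at most three embeddings, we deduce that
$$C(M)=\C\oplus\bigoplus_{\{\tau,\tau'\}}C_\tau\otimes C_{\tau'},$$
where the sum runs over the pairs of distinct embeddings. Each $C_\tau\otimes C_{\tau'}$ lies entirely in degrees $0,1,2$ and has an acyclic factor.
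\end{proof}

Let $\mathcal X=\Gamma\sqcup\mathbb N$, and map the free group $\mathbb F$ on $\mathcal X$ onto $\Gamma$ by sending the generators in $\mathbb N$ to $1$.

\begin{lemma}\label{finite}
There is a countable family of relators $(r_i)_{i\in I}$ whose $2$-complex $B_0$ satisfies $H^a(B_0,M)\cong H^a(C(M))$ for every $R$-module $M$.
\end{lemma}

\begin{proof}
First, we have $H^1(S,M)=0$. Indeed, by semisimplicity it is enough to check this for $\bigwedge\Lambda_\C^*\otimes\bigwedge K_\C^*$. The first cohomology of $S_1$ vanishes by Proposition \ref{Margulis}. That of $S_2$ vanishes for $\C$ and $\det$ since $\SL_2(\Z)$ has finite abelianization, and for $K^*_\C$ since the center acts nontrivially. The K\"unneth formula gives the claim.

Let $c\colon\Gamma\to M$ be a crossed homomorphism. Its restriction to $U$ is an equivariant homomorphism. The $S_2$-module $U_0\otimes\Q$ is a sum of copies of $K_\Q$. This module does not occur in $\bigwedge W$, since $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ has trace $1$ on $K$ and trace $-1$ on $K^*$. Thus $c$ vanishes on $U_0$ and hence on $U$.

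Let $e_0\in R_S$ be the projector onto the $S$-invariants. There is a unique $x\in(1-e_0)M$ such that $c'(\gamma)=c(\gamma)-(\gamma-1)x$ vanishes on $S$. Such a $c'$ is the same as an action of $N\rtimes S$ on $M\oplus\Q$ which extends the action on $M$, is trivial on the quotient $\Q$, and for which $S$ fixes $(0,1)$. By taking logarithms, it is the same as an element $f\in\Hom_S(\n,M)$ with $df=0$. The coboundary of $x'\in M^S$ corresponds to $f=dx'$. This shows that $H^a(\Gamma,M)=H^a(C(M))$ for $a=0,1$.

We now consider the finitely generated projective $R$-modules
$$P_1=R(1-e_0)\oplus(R\otimes_{\Q S}\n),\qquad P_2=R\otimes_{\Q S}\textstyle\bigwedge^2\n.$$
Let $\partial\colon P_2\to P_1$ be the map which induces $(x,f)\mapsto df$. We have just seen that $Q=\operatorname{coker}\partial$ represents the functor $Z^1(\Gamma,-)$ on $R$-modules. The free module $C_1=R^{(\mathcal X)}$ represents $Z^1(\mathbb F,-)$. So there is a surjection $C_1\to Q$ whose kernel is generated by the evaluations at relators.

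We lift it to $\psi\colon C_1\to P_1$. On the generators in $\mathbb N$, we can choose the values of $\psi$ freely in $\partial P_2$. We let finitely many of them generate $\partial P_2$ and let the others be zero. Then $\psi$ is surjective, so it has a section $s$. The module $C_2=P_2\oplus\ker\psi$ is countably generated and projective, and it has a free summand of infinite rank. By Eilenberg's swindle it is free. The map
$$C_2\to C_1,\qquad(y,y')\mapsto s\partial y+y'$$
has image in the kernel of $C_1\to Q$. Thus the images of a basis are, up to positive multiples, the evaluations at relators $r_i$. The map $\Hom_R(C_1,M)\to\Hom_R(C_2,M)=M^I$ is the direct sum of $(x,f)\mapsto df$ and an isomorphism. Its kernel is $Z^1(\Gamma,M)$ and its cokernel is $H^2(C(M))$, as required.
\end{proof}

The third lemma separates the constant functions on $T$ from the others. Laurent expansion on $T$ gives a decomposition of $\Gamma$-modules
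$$M^{p,q}\otimes\OO(T\times P)=M_0\oplus M',$$
where $M_0=M^{p,q}\otimes\OO(P)$ and $M'$ consists of the series with no constant term. Let $u=(2,3)\in U_0$.

\begin{lemma}\label{matrix}
The element $1-u$ is zero on $M_0$ and invertible on $M'$. Moreover, there are a column $\beta\in(\Q\Gamma)^4$ and $4\times4$ matrices $\Pi,\Theta$ over $\Q\Gamma$, independent of $p,q,P$, such that:
\begin{enumerate}
\item[$\mathrm{(i)}$] On $M_0$ we have $\beta=0$, $\Pi=0$ and $\Theta=1$.
\item[$\mathrm{(ii)}$] The map $M'\times\prod_{j\geq1}M'^4\to\prod_{j\geq1}M'^4$ given by
$$(y,z_1,z_2,\dots)\mapsto(\beta y+\Theta z_1,\ \Pi z_1+\Theta z_2,\ \Pi z_2+\Theta z_3,\dots)$$
is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\in S_2$ be the rotation of order $4$. We put $u_j=J^juJ^{-j}$ for $0\leq j\leq3$ and $\delta=\prod_{i\neq j}(u_i-u_j)$. The element $\delta$ commutes with $U$ and $J$.

The powers of $J$ act freely on $\Z^2\setminus0$. So each of $1-u$ and $u_i-u_j$ multiplies the monomial with exponent $k\neq0$ by a difference of two distinct numbers $2^a3^b$ with $|a|,|b|\leq|k|$. Its absolute value is at least $6^{-|k|}$. The Laurent coefficients of holomorphic functions on $T\times P$ are characterized by decaying faster than every exponential in $|k|$, locally uniformly on $P$. Hence $1-u$ and $\delta$ are invertible on $M'$.

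The idempotent $e=(1-J+J^2-J^3)/4$ is zero on $M_0$, since the eigenvalues of $J$ on $\bigwedge K_\C^*$ are $1$ and $\pm i$. We write $h(t)=\prod_{j=1}^3(t-u_j)=\sum_{l=0}^3h_lt^l$. Then $\sum_lh_lJ^ju^l=h(u_j)J^j$ is zero for $j=1,2,3$, and thus $4\sum_lh_leu^l=h(u)$. Since $h(u)$ divides $\delta$ in $\Q U$, there are $\lambda_l\in\Q U$ with $\sum_l\lambda_leu^l=\delta$. Let $\alpha$ be the row $(\lambda_le)_l$ and $\beta$ the column $(eu^l)_l$, so that $\alpha\beta=\delta$. We define
$$\Pi=\beta\alpha,\qquad\Theta=(\delta e+1-e)I_4-\Pi.$$
Statement (i) is clear.

On $M'^4$, the operator $\delta^{-1}\Pi$ is a projector with image $\beta M'\cong M'$. It commutes with $\delta$, and $e\Pi=\Pi e=\Pi$. With respect to $M'^4=\beta M'\oplus\ker\Pi$, the operator $\Pi$ is invertible on the first summand and zero on the second, while $\Theta$ is zero on the first and invertible on the second. So the first entry in (ii) corresponds bijectively to $y$ and the second component of $z_1$. The next entry corresponds to the first component of $z_1$ and the second component of $z_2$, and so on.
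\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
We start with the relators $r_i$ of Lemma \ref{finite} and regard $u$ as an element of $\mathcal X$. For $x\in\mathcal X\setminus\{u\}$, the commutator $s_x=[u,xux^{-1}]$ is a relator because $U$ is abelian and normal. A crossed homomorphism with $c(u)=0$ satisfies
\begin{equation}\label{fox}
c(s_x)=(u-1)(1-xux^{-1})\,c(x).
\end{equation}
We add generators $y_{i,j}$ and columns $z_{x,j}$ of four generators, for $i\in I$, $x\in\mathcal X\setminus\{u\}$ and $j\geq1$. They all map to $1\in\Gamma$, so they are themselves relators. Let $B$ be the $2$-complex on the enlarged set of generators whose $2$-cells are
\begin{align}
&r_i+(1-u)y_{i,1},&&y_{i,j}+(1-u)y_{i,j+1},\label{first}\\
&\beta s_x+\Theta z_{x,1},&&\Pi z_{x,j}+\Theta z_{x,j+1}.\label{second}
\end{align}

With coefficients in $M_0$, these relators evaluate to $c(r_i)$, $c(y_{i,j})$ and $c(z_{x,j})$, each exactly once. Thus $H^*(B,M_0)=H^*(B_0,M_0)$, which has the required value by Lemmas \ref{koszul} and \ref{finite}.

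It remains to show that $H^*(B,M')=0$. Since $1-u$ is invertible, we have $H^0(B,M')=0$, and the crossed homomorphisms with $c(u)=0$ form a complement to the coboundaries. We prescribe arbitrary values for such a $c$ on the $2$-cells. By Lemma \ref{matrix}(ii), the values on \eqref{second} are attained by a unique choice of the $c(s_x)$ and $c(z_{x,j})$. By \eqref{fox}, this corresponds to a unique choice of the $c(x)$, which then determine the $c(r_i)$. Finally, the equations \eqref{first} have a unique solution $c(y_{i,1}),c(y_{i,2}),\dots$, found recursively. Hence $H^1(B,M')=H^2(B,M')=0$.
\end{proof}

\section{Applications}\label{apps}

We now combine Theorems \ref{realize} and \ref{acyclic}. First, we treat pseudoconvexity.

\begin{proof}[Proof of Theorem \ref{hodge}]
Let $G=G(\Q(\sqrt[3]2),5)$. Then $r=5$ and $A=G\times T$ has dimension $12$. Let $B$ be given by Theorem \ref{acyclic}, and let $\xi$ be the flat bundle on $B$ with fiber $G/G_c$. By Lemma \ref{thick}, the complex $B$ is homotopy equivalent to a noncompact $4$-manifold $\mathcal B$ with $T\mathcal B\oplus\R\cong\xi$. Theorem \ref{realize} gives a domain $D\subset X$ which is not locally pseudoconvex. By \eqref{HA} and Theorem \ref{acyclic} with $P$ a point, the only nonzero term in its spectral sequences is $H^0(\mathcal B,H^{0,0}(A))=\C$. This proves \eqref{point}.
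\end{proof}

A compact torus has $r=0$, so Theorem \ref{realize} does not apply to it alone. We therefore take its product with a Cousin group for which $r$ is large enough.

\begin{proof}[Proof of Theorem \ref{tori}]
Let $G_1=G(\Q(\sqrt[3]2),9)$ and $G_2=G(\Q(i),3)=E^3$. Let $A_j=G_j\times T$, and let $M_j^{p,q}$ and $B_j$ be the modules and complexes of Theorem \ref{acyclic}. The group $G=G_1\times G_2$ is Diophantine with $r=9$, and $A=A_1\times A_2$ has dimension $25$.

Let $\xi$ be the flat bundle of rank $9$ on $B_1$ with fiber $G/G_c$. By Lemma \ref{thick}, there are noncompact $4$-manifolds $\mathcal B_j$ homotopy equivalent to $B_j$ such that $T\mathcal B_1\oplus\R^5\cong\xi$ and $T\mathcal B_2$ is trivial. Then $\mathcal B=\mathcal B_1\times\mathcal B_2$, with the product action on $A$, satisfies the hypotheses of Theorem \ref{realize}. The resulting manifold $D$ contains a copy of $E^3$ through every point.

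By Lemma \ref{tube}, the module $H^{p,q}(A)$ is the sum of the modules
$$M_1^{p_1,q_1}\otimes M_2^{p_2,q_2}\otimes\OO(T\times T),\qquad p_1+p_2=p,\quad q_1+q_2=q.$$
We compute their cohomology on $B_1\times B_2$ from the double complex of cellular cochains. By Theorem \ref{acyclic} with $P=T$, the cohomology along $B_1$ is zero unless $p_1=q_1=0$, in which case it is $M_2^{p_2,q_2}\otimes\OO(T)$ in degree $0$. By Theorem \ref{acyclic} for $B_2$, the only nonzero group $H^a(\mathcal B,H^{p,q}(A))$ is $\C$ for $a=p=q=0$. Thus $D$ satisfies \eqref{point}.
\end{proof}

\end{document}
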